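\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Zl}{Z^{\text{1-loop}}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}
{\Large\bf One-loop partition functions of $T\bar T$-deformed AdS$_3$\\[4pt] at arbitrary genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the one-loop partition function of AdS$_3$ gravity with the $T\bar T$ mixed boundary condition at finite coupling, for curved boundaries with any number of components of genus at least two. On the flat torus the deformation is known to replace the modular parameter and do nothing else. We show that this rule fails at higher genus. The missing factor is the determinant of a real Cauchy--Riemann operator times a finite-dimensional Jacobian. For boundaries of constant curvature it reduces to a scalar determinant and a Weil--Petersson Jacobian. The factor equals one for the rotating BTZ black hole and its modular images, and we obtain it in closed form for the Maldacena--Maoz wormhole. We also find the logarithmic divergence. Its dependence on the stress tensor is removed by a local renormalization of the boundary metric, whose one-loop beta function we give exactly in the curvature. At small curvature this is the Ricci flow, with the coefficient expected from the string description of $T\bar T$.
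\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}
The $T\bar T$ deformation~\cite{SZ,CNST} is an irrelevant deformation of two-dimensional field theory which can be solved in flat space. In particular, the deformed torus partition function is an integral transform of the undeformed one~\cite{Cardy,DGH}. On a curved surface the deformation can be defined by a Gaussian integral over zweibeins~\cite{Freidel,Tolley,MSS}. This definition is well understood at leading order in large $c$~\cite{CDJK}. How much of it survives quantization was left as an open question in~\cite{Tolley}.

For a holographic CFT the deformation is described by a radial cutoff~\cite{MMV} or, for either sign of the coupling, by a mixed boundary condition at infinity~\cite{GM}. The $1/c$ expansion of the deformed torus characters was obtained in~\cite{DJ}, and a one-loop torus calculation with the boundary chiral boson action was made in~\cite{OS}. M.~He~\cite{He} observed that the deformed non-rotating BTZ black hole is a quotient of $\mathbb H_3$, and found with the heat kernel
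\begin{align}
\label{he}
\Zl_{\text{graviton}}=\prod_{n=2}^\infty\frac1{|1-q_\lambda^n|^2},\qquad q_\lambda=\exp\Big(-\frac{4\pi^2}{\sqrt{\beta^2+4\pi^2\lambda}}\Big).
\end{align}
This is the undeformed determinant of~\cite{GMY} evaluated on the deformed saddle. In that calculation the mixed boundary condition fixes the background, but it is not imposed on the fluctuations. More recently, deformed torus partition functions have been related to bulk wavefunctions~\cite{Hirano}.

Much less is known at higher genus. The genus two partition function has been studied to first order in the coupling~\cite{HL}, and holographic stress tensor correlators have been computed classically~\cite{HLX}. Asante, Dittrich and Hopfm\"uller~\cite{ADH} derived the quadratic action of the diffeomorphism modes on a finite boundary of constant curvature, and evaluated its determinant for tori. To our knowledge, the one-loop partition function at finite coupling has not been obtained for any boundary of genus greater than one.

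In this paper we obtain it, with the mixed boundary condition imposed on the fluctuations. The saddle is again a quotient $\mathbb H_3/\Gamma_\lambda$, and we find
\begin{align}
\label{intro-main}
\Zl_\lambda\simeq\Big(\frac{\cW_0}{\cW_\lambda}\Big)^{1/2}\prod_{[\eta]}\prod_{n=2}^\infty\frac1{|1-q_\eta^n|}.
\end{align}
Here $[\eta]$ runs over the primitive conjugacy classes of $\Gamma_\lambda$, and $\simeq$ means equality up to local counterterms. The quantity $\cW_0$ is the ghost measure of the bosonic string, and $\cW_\lambda$ is an explicit deformation of it, given in~\eqref{W}. For $\lambda>0$ the formula holds for every convex cocompact topology whose boundary components have genus at least two, and every boundary metric $\gamma$ whose Gaussian curvature obeys $1+\lambda K>0$. For $\lambda<0$ it holds on the nondegenerate convex saddles defined below.

The new factor is trivial on the flat torus, which justifies~\eqref{he}. At higher genus it is nontrivial and cannot be removed by counterterms. Its logarithmic divergence makes the boundary metric run with the cutoff $\Lambda$,
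\begin{align}
\label{intro-flow}
\Lambda\frac{d\gamma_{ab}}{d\Lambda}=-\frac{6\lambda}{c}\left[\frac{K\gamma_{ab}}{\sqrt{1+\lambda K}}-\frac{\lambda^2\,\partial_aK\,\partial_bK}{16(1+\lambda K)^{5/2}}\right]+O(c^{-2}).
\end{align}

We use two known ideas. The first is that a mixed boundary condition can be imposed by a Gaussian integral over Dirichlet data, as for double-trace deformations~\cite{GK,HR}. The second is that the infinitesimal bendings of a convex surface obey an equation of Cauchy--Riemann type~\cite{Vekua}; see also~\cite{Schlenker,Witten}.

Section~\ref{sec:2} describes the saddles. Section~\ref{sec:3} derives~\eqref{intro-main} and a second form of it for constant curvature. Section~\ref{sec:4} evaluates the result for black holes and wormholes, and section~\ref{sec:5} derives~\eqref{intro-flow}. We conclude in section~\ref{sec:6}. The heat kernel calculations are collected in appendix~\ref{app:A}.

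\section{$T\bar T$-deformed saddles as quotient spaces}
\label{sec:2}
We set the AdS radius to one. Let $M=\mathbb H_3/\Gamma$ be an oriented convex cocompact hyperbolic manifold with conformal boundary $\Sigma$, which may be disconnected, and let $\chi$ be the Euler number of $\Sigma$. Except in section~\ref{sec:4.1}, all components of $\Sigma$ have genus at least two. Near $\Sigma$ the metric takes the Fefferman--Graham form~\cite{SS,KS}
\begin{align}
\label{FG}
ds^2=\frac{dr^2}{r^2}+r^2\Big|f+\frac{p}{r^2}\Big|^2,\qquad f=f^1+if^2,\quad p=p^1+ip^2,\quad p^a=P^a{}_bf^b .
\end{align}
The one-forms $f^a$ are a zweibein for the metric at infinity $g=|f|^2$, whose Gaussian curvature is $K_g$. With $D=d+i\omega$ and $\omega$ the spin connection, the Einstein equations are
\begin{align}
\label{constraints}
Df=Dp=0,\qquad P_{ab}=P_{ba},\qquad \tr P=-\tfrac12K_g .
\end{align}
By the Ahlfors--Bers--Marden theorem, the deformations of $\Gamma$ are locally parametrized by the point $m$ which $g$ defines in the Teichm\"uller space of $\Sigma$, of real dimension $-3\chi$. The choice of $g$ within its conformal class fixes $r$. Thus smoothness of the interior determines $p$ as a functional $p[f]$.

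With Brown--Henneaux boundary conditions, $M$ contributes
\begin{align}
Z_0[f]=e^{-I_0[f]}\,\Zl_0(\Gamma)\,\big(1+O(G)\big).
\end{align}
The variation of the on-shell action is given by the holographic stress tensor,
\begin{align}
\label{dI0}
\delta I_0=\kappa\,\Omega(\delta f,p),\qquad \Omega(\alpha,\beta)=\int_\Sigma\epsilon_{ab}\,\alpha^a\wedge\beta^b,\qquad \kappa=\frac1{4\pi G}=\frac c{6\pi}.
\end{align}
The form $\Omega$ is symmetric and nondegenerate. We take $c$ to be the renormalized central charge, so that $I_0$ carries the whole Weyl anomaly. The one-loop factor is then~\cite{GMY}
\begin{align}
\label{GMY}
\Zl_0(\Gamma)=\prod_{[\eta]}\prod_{n=2}^\infty\frac1{|1-q_\eta^n|}.
\end{align}
The product is over primitive conjugacy classes, with $\eta$ and $\eta^{-1}$ counted separately, and $q_\eta$ is the multiplier of $\eta$, with $|q_\eta|<1$. Matter fields with vanishing background multiply~\eqref{GMY} by their determinants on $\mathbb H_3/\Gamma$. They do not affect the ratio $\Zl_\lambda/\Zl_0$ computed below.

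To impose the mixed boundary condition we add a boundary term and integrate over $f$ together with the bulk fields,
\begin{align}
\label{kernel}
Z_\lambda[e]=\frac1{\mathcal N}\int[\cD f]\,\exp\Big(-\frac\kappa{2\lambda}\Omega(e-f,e-f)\Big)Z_0[f].
\end{align}
Here $e$ is a zweibein for the physical metric $\gamma=|e|^2$, and $\mathcal N$ is the same integral with $Z_0=1$. This is the kernel of~\cite{Freidel,Tolley,MSS}, and we take it as the definition of the deformed path integral. The parameter $\lambda$ is normalized as in~\cite{He} and is held fixed as $G\to0$. By~\eqref{dI0} the saddle point equation is
\begin{align}
\label{mixed}
e=E[f],\qquad E[f]\equiv f+\lambda\,p[f],
\end{align}
which is the boundary condition of~\cite{GM}. A saddle is therefore a hyperbolic quotient, whose group we call $\Gamma_\lambda$. Its action $I_\lambda[e]$ satisfies $\delta I_\lambda=\kappa\,\Omega(\delta e,p)$.

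It is useful to introduce
\begin{align}
n=f-\lambda p,\qquad n^a=B^a{}_be^b,\qquad B=\frac{1-\lambda P}{1+\lambda P},\qquad h_{ab}=\gamma_{ac}B^c{}_b .
\end{align}
We call a saddle \emph{convex} if the eigenvalues of $\lambda P$ lie in $(-1,1)$ everywhere. Then $h$ is a Riemannian metric.

Let $\nabla$ and $K$ be the connection and the Gaussian curvature of $\gamma$. Since $De=0$, the zweibeins $e$ and $f$ have the same spin connection, and so $K\det(1+\lambda P)=K_g$. We also have $\det(1-\lambda P)-\det(1+\lambda P)=-2\lambda\tr P=\lambda K_g$. Together with $Dn=0$ this gives
\begin{align}
\label{GC}
b\equiv\det B=1+\lambda K,\qquad \nabla_ah_{bc}=\nabla_bh_{ac}.
\end{align}
The second equation is equivalent to $\nabla_a\tilde B^{ab}=0$, where $\tilde B=\tr B-B=bB^{-1}$. Using $p=(e-n)/2\lambda$, the variation of the action becomes
\begin{align}
\label{dIl}
\delta I_\lambda=\frac\kappa{4\lambda}\int_\Sigma\vol_\gamma\,(\gamma^{ab}-\tilde B^{ab})\,\delta\gamma_{ab}.
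\end{align}

For $\lambda>0$ the surface $r^2=1/\lambda$ has induced metric $\gamma/\lambda$ and shape operator $B$. We can then use two results on the compact manifold $\overline M=M\cup\Sigma$.
\begin{itemize}
\item[(i)] Every smooth metric on $\Sigma$ with curvature greater than $-1$ is induced by a unique hyperbolic metric on $\overline M$ with smooth, strictly convex boundary. Existence is due to Labourie~\cite{Labourie} and uniqueness to Schlenker~\cite{Schlenker}.
\item[(ii)] Every nontrivial first-order deformation of such a hyperbolic metric changes the induced metric at first order~\cite{Schlenker}.
\end{itemize}
We apply (i) to $\gamma/\lambda$ and attach the ends~\eqref{FG} with $f=(e+n)/2$ and $p=(e-n)/2\lambda$. This produces a convex saddle for every $\gamma$ with $1+\lambda K>0$, and it is the saddle we use for $\lambda>0$. Convex saddles with $\lambda<0$ are constructed in sections~\ref{sec:3.2} and~\ref{sec:4}.

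\section{One-loop partition function at arbitrary genus}
\label{sec:3}
We expand~\eqref{kernel} around a convex saddle. The fluctuation $\delta f$ is of order $\sqrt G$, so the variation of $\Zl_0$ matters only at two loops. By~\eqref{dI0} the quadratic action is
\begin{align}
\frac\kappa{2\lambda}\Omega(\delta f,\delta f)+\frac\kappa2\Omega(\delta f,\delta p)=\frac\kappa{2\lambda}\Omega(\delta f,J\delta f),\qquad J=\frac{\delta E}{\delta f}.
\end{align}
Since $\Omega$ is indefinite, the contours have to be rotated, both here and in $\mathcal N$. This affects only the overall phase, which we do not track. Dividing by $\mathcal N$ gives
\begin{align}
\label{VV}
\Zl_\lambda=\Zl_0(\Gamma_\lambda)\,|\Det J|^{-1/2}.
\end{align}
The replacement rule~\eqref{he} amounts to the statement $\Det J=1$.

The operator $J$ is nonlocal, since it contains the stress tensor two-point function on $\Sigma$. We will factor it into differential operators and finite matrices, following the rules used for the Polyakov measure~\cite{DP}. Pointwise algebraic maps have unit determinant. The determinant of a triangular map is the product of those of its diagonal blocks. Determinants of Laplace type operators are defined by the zeta function. We write $\simeq$ for equality up to a finite factor $\exp\int_\Sigma(\cdots)$ whose integrand is local in the saddle data. This includes constants raised to the power $\chi$.

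\subsection{Cauchy--Riemann operator method}
\label{sec:3.1}
Choose a family of zweibeins $f(m)$ through the saddle, one for each nearby point of Teichm\"uller space. Any fluctuation is uniquely the sum of a Weyl transformation $\sigma$, a frame rotation $\phi$, a diffeomorphism $\xi$ and a change of moduli:
\begin{align}
\label{df}
\delta f&=(\sigma+i\phi)f+D\xi+\delta m^i\partial_if,\\
\label{dp}
\delta p&=(-\sigma+i\phi)p+D\big(P\xi+\tfrac12\operatorname{grad}_g\sigma\big)+\delta m^i\partial_ip .
\end{align}
Vectors are written as complex combinations of their frame components. The terms $D\xi$ and $D(P\xi)$ are the Lie derivatives of $f$ and $p$, up to a common frame rotation. The terms in $\sigma$ are the transformation $\delta g_{ab}=2\sigma g_{ab}$, $\delta(2g_{ac}P^c{}_b)=\nabla^g_a\nabla^g_b\sigma$, which is induced by a change of Fefferman--Graham coordinates~\cite{ISTY}. None of $\sigma,\phi,\xi$ changes the bulk manifold. Hence~\eqref{dp} is the variation of the functional $p[f]$, and the response of the interior enters only through the finitely many forms $\partial_ip$.

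Combining the two equations, we obtain
\begin{align}
\label{dE}
\delta E=\sigma n+i\phi e+Dv+\delta m^i\partial_iE,\qquad v=(1+\lambda P)\xi+\frac\lambda2\operatorname{grad}_g\sigma .
\end{align}
The second derivatives of $\sigma$ have been absorbed into $v$. Let $T_\lambda$ be the map $(\sigma,\phi,v,\delta m)\mapsto\delta E$, and let $T_0$ be the map~\eqref{df}. Here and below, the subscript $0$ on an operator means that we put $\lambda=0$ in its definition while keeping the saddle values of $f$ and $p$. Then
\begin{align}
J=T_\lambda\,U\,T_0^{-1},\qquad U:(\sigma,\phi,\xi,\delta m)\mapsto(\sigma,\phi,v,\delta m).
\end{align}
The map $U$ is triangular with algebraic diagonal blocks, so $\Det J\simeq\Det T_\lambda/\Det T_0$.

Next we expand $\delta E$ in the frame $e$. The variable $\phi$ appears only in the antisymmetric part, and it does so algebraically. The symmetric part is
\begin{align}
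\label{dgamma}
\tfrac12\delta\gamma_{ab}=\sigma h_{ab}+\nabla_{(a}v_{b)}+\tfrac12\delta m^i\partial_i\gamma_{ab},\qquad \gamma(m)=|E[f(m)]|^2 .
\end{align}
Here $\sigma$ appears only in the trace with respect to $h$, again algebraically. Therefore $\Det T_\lambda$ is the determinant of the map from $(v,\delta m)$ to the $h$-traceless part of~\eqref{dgamma}.

In the rest of this subsection indices are raised with $h$, the connection of $h$ is $\hn$, and $\langle ab\rangle$ denotes the symmetric $h$-traceless part. By~\eqref{GC} the tensor $X_{abc}=\frac12\nabla_ah_{bc}$ is totally symmetric. It follows that $\nabla_av_b=\hn_av_b+X_{abc}v^c$. We separate its trace,
\begin{align}
\label{cubic}
X_{abc}=C_{abc}+\tfrac14(h_{ab}t_c+h_{bc}t_a+h_{ca}t_b),\qquad t_c=h^{ab}X_{abc}=\tfrac12\partial_c\log b .
\end{align}
The traceless tensor $C$ is known in surface theory as the Darboux cubic form. We now have
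\begin{align}
\nabla_{\langle a}v_{b\rangle}=\hn_{\langle a}v_{b\rangle}+\tfrac12t_{\langle a}v_{b\rangle}+C_{abc}v^c .
\end{align}
The middle term is removed by setting $u_a=b^{1/4}v_a$, which gives
\begin{align}
\tfrac12b^{1/4}\delta\gamma_{\langle ab\rangle}=(\cD_\lambda u)_{ab}+\delta m^i(\mu^\lambda_i)_{ab},
\end{align}
where
\begin{align}
\label{D}
(\cD_\lambda u)_{ab}=\hn_{\langle a}u_{b\rangle}+C_{abc}u^c,\qquad (\mu^\lambda_i)_{ab}=\tfrac12b^{1/4}\partial_i\gamma_{\langle ab\rangle}.
\end{align}

The operator $\cD_\lambda$ has no kernel. In a conformal coordinate $z$ for $h$, the equation $\cD_\lambda u=0$ reads $\partial_{\bar z}u^z+k\,\overline{u^z}=0$ with $k$ smooth. By the similarity principle~\cite{Vekua}, a solution is locally a holomorphic function times a continuous nowhere vanishing function. If $u$ is not identically zero on a component of $\Sigma$, its zeros there are thus isolated and have positive index. This contradicts the Poincar\'e--Hopf theorem, because the component has negative Euler number.

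Moreover, $\cD_\lambda$ differs from the conformal Killing operator of $h$ by a term of order zero, so the two have the same index. Hence $\ker\cD_\lambda^\dagger$ has real dimension $-3\chi$, which is the number of moduli. Let $\psi_j^\lambda$ be an orthonormal basis of this kernel for the $L^2$ product of $h$. Decomposing traceless tensors as $\operatorname{im}\cD_\lambda\oplus\ker\cD_\lambda^\dagger$ makes the map triangular once more, and we find
\begin{align}
\label{W}
|\Det T_\lambda|\simeq\cW_\lambda\equiv(\det\Delta_\lambda)^{1/2}\,\big|\det\langle\psi_j^\lambda,\mu_i^\lambda\rangle\big|,\qquad\Delta_\lambda=2\cD_\lambda^\dagger\cD_\lambda .
\end{align}
The operator $\Delta_\lambda$ is of Laplace type. As shown in appendix~\ref{app:A},
\begin{align}
\label{Delta}
(\Delta_\lambda u)_a=\big(-\hn^2-K_h+|C|^2\big)u_a-2(\hn^bC_{abc})u^c ,
\end{align}
where $K_h$ is the curvature of $h$ and $|C|^2=C_{abc}C^{abc}$.

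Substituting into~\eqref{VV}, we arrive at the main result,
\begin{align}
\label{main}
\boxed{\;\Zl_\lambda\simeq\Zl_0(\Gamma_\lambda)\left(\frac{\det\Delta_0}{\det\Delta_\lambda}\right)^{1/4}\left|\frac{\det\langle\psi^0_j,\mu^0_i\rangle}{\det\langle\psi_j^\lambda,\mu_i^\lambda\rangle}\right|^{1/2}.\;}
\end{align}
In the numerator $h=g$ and $C=0$, so $\cW_0$ is the Faddeev--Popov density of the bosonic string for the metric $g$.

We make three comments. First, \eqref{main} does not depend on the family $f(m)$. Changing the representatives shifts $\mu_i^\lambda$ by elements of $\operatorname{im}\cD_\lambda$, and a change of the coordinates $m^i$ cancels in the ratio. Second, the use of $h$ in the inner products is a choice of scheme. Any other local choice changes $\log\cW_\lambda$ by a local term, as we show in appendix~\ref{app:A}.

Third, we call a saddle \emph{nondegenerate} if $\cW_\lambda\neq0$. For $\lambda>0$ this is automatic. If the matrix in~\eqref{W} were singular, there would be a nonzero $\delta m$ and a smooth $u$ with $\cD_\lambda u+\delta m^i\mu^\lambda_i=0$. We could then choose $\sigma$ to cancel the trace in~\eqref{dgamma}. This would give a nontrivial deformation of the hyperbolic manifold with $\delta\gamma=0$, contrary to statement (ii) of section~\ref{sec:2}. So~\eqref{main} is finite and nonzero throughout the range $\lambda>0$, $1+\lambda K>0$.

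\subsection{Scalar operator method}
\label{sec:3.2}
Now suppose that $K<0$ is constant on each component of $\Sigma$. The variation of the Gaussian curvature is
\begin{align}
\delta K=\tfrac12\big(\nabla^a\nabla^b-\gamma^{ab}\nabla^2-K\gamma^{ab}\big)\delta\gamma_{ab}.
\end{align}
It vanishes for diffeomorphisms. For $\delta\gamma=2\sigma h$ we use $\nabla_a\tilde B^{ab}=0$, $\tilde B^{ab}=b\,h^{ab}$ and the constancy of $b$ to get
\begin{align}
\label{L}
\delta K=-\nabla_a(\tilde B^{ab}\partial_b\sigma)-K\sigma\tr B=b\,L\sigma,\qquad L=-\hn^2-K\tr B^{-1}.
\end{align}
Up to normalization, $L$ is the kinetic operator of the boundary scalar in~\cite{ADH}. It is strictly positive here, because $K<0$ and $B>0$.

The condition that $|E[f]|^2$ have curvature $K$ is $K_g=K\det(1+\lambda P)$. This is a second-order equation for the Weyl factor of $g$, and its linearization is a positive function times $L$. By the implicit function theorem we can therefore choose $f(m)$ so that every $\gamma(m)$ has curvature $K$. Let $m'(m)$ be the conformal class of $\gamma(m)$, and let
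\begin{align}
\cJ=\frac{d\,\vol_{WP}(m')}{d\,\vol_{WP}(m)}
\end{align}
be the Jacobian of this map for the Weil--Petersson volume form.

The same theorem can be applied with $\lambda$ as a parameter, starting from $\lambda=0$, where $m'=m$. It shows that every $\gamma$ of constant curvature has a nondegenerate convex saddle for sufficiently small $\lambda$ of either sign.

We next decompose the variation~\eqref{dgamma} in the Polyakov variables of $\gamma$ itself,
\begin{align}
\tfrac12\delta\gamma_{ab}=\sigma'\gamma_{ab}+\nabla_{(a}v'_{b)}+\tfrac12\delta m'^i\partial'_i\gamma_{ab},
\end{align}
using a slice of metrics of curvature $K$. In both decompositions only the scalar changes $K$. Comparing them gives
\begin{align}
\sigma'=(-\nabla^2-2K)^{-1}bL\sigma,\qquad\delta m'=\frac{\partial m'}{\partial m}\delta m+(\cdots)\sigma,\qquad v'=v+(\cdots)\sigma+(\cdots)\delta m ,
\end{align}
where $(\cdots)$ stands for linear operators whose form is not needed. This change of variables is triangular, so
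\begin{align}
\label{Wscalar}
\cW_\lambda\simeq\frac{\det L}{\det(-\nabla^2-2K)}\,\Big|\det\frac{\partial m'}{\partial m}\Big|\;\cW_0[\gamma].
\end{align}
Here $\cW_0[\gamma]$ is the Faddeev--Popov density of $\gamma$ in the coordinates $m'$.

At constant curvature the ghost operator $-\nabla^2-K$ equals the Hodge Laplacian on one-forms minus $2K$. By the Hodge decomposition, its determinant is the square of the scalar determinant $\det(-\nabla^2-2K)$, times $(-2K)^{-\chi}$. The finite determinant in $\cW_0[\gamma]$ is the Weil--Petersson density, up to a constant to the power $\chi$. Thus~\eqref{Wscalar} becomes
\begin{align}
\cW_\lambda\,dm\simeq\det L\;d\,\vol_{WP}(m').
\end{align}

The metric at infinity need not have constant curvature. We write $g=e^{2\rho}g_H$, where $g_H$ has curvature $-1$. The conformal anomaly of the ghosts~\cite{DP} gives
\begin{align}
\cW_0\,dm\simeq e^{-26S_L}\det(-\nabla_H^2+2)\,d\,\vol_{WP}(m),\qquad S_L=\frac1{24\pi}\int_\Sigma\vol_{g_H}\big(|d\rho|^2-2\rho\big).
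\end{align}
The one-loop partition function for constant curvature is therefore
\begin{align}
\label{scalar}
\boxed{\;\Zl_\lambda\simeq\Zl_0(\Gamma_\lambda)\,e^{-13S_L}\left(\frac{\det(-\nabla_H^2+2)}{\cJ\,\det L}\right)^{1/2}.\;}
\end{align}

For pure gravity on a handlebody this simplifies further. Let $q_1,q_2$ be the multipliers of the first two generators of the marked, normalized Schottky group $\Gamma_\lambda$. McIntyre and Takhtajan~\cite{MT} proved that the hyperbolic Laplacian $\Delta^{(2)}$ on quadratic differentials satisfies
\begin{align}
\frac{{\det}'\Delta^{(2)}}{\det N_2}=\text{const}\cdot e^{-\frac{13}{12\pi}S}\,\Big|(1-q_1)^2(1-q_2)\prod_{[\eta]}\prod_{n=2}^\infty(1-q_\eta^n)\Big|^2 .
\end{align}
Here $S$ is the Zograf--Takhtajan Liouville action, $N_2$ is the Gram matrix of the natural basis of holomorphic quadratic differentials defined in~\cite{MT}, and the constant depends only on the genus. The nonzero spectrum of $\Delta^{(2)}$ is that of the corresponding Laplacian on vector fields, so ${\det}'\Delta^{(2)}\simeq\det(-\nabla_H^2+2)$. Hence
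\begin{align}
\label{handle}
\Zl_\lambda\simeq\big|(1-q_1)^2(1-q_2)\big|\;e^{-13\left(S_L+\frac S{24\pi}\right)}\left(\frac{\det N_2}{\cJ\,\det L}\right)^{1/2}.
\end{align}
The infinite product, which is the whole answer on the torus, has cancelled. The only functional determinant left is that of $L$.

\section{One-loop partition functions of black holes and wormholes}
\label{sec:4}
\subsection{Rotating BTZ black hole}
\label{sec:4.1}
The flat torus has conformal Killing vectors, so we evaluate~\eqref{VV} directly. Take $f=dw$, with period $a$ on the contractible cycle and $a'$ on a dual cycle. Smoothness of~\eqref{FG} at the core requires $p=-(\pi^2/\bar a^2)\,d\bar w$. Then
\begin{align}
e=dw+\nu\,d\bar w,\qquad\nu=-\frac{\pi^2\lambda}{\bar a^2},
\end{align}
and convexity means $|\nu|<1$. The periods of $e$ are
\begin{align}
\label{periods}
A=a-\frac{\pi^2\lambda}{\bar a},\qquad A'=a'+\nu\bar a' .
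\end{align}
Put $A=R>0$ and $A'=R\tau$, and assume $R^2+4\pi^2\lambda>0$. The convex solution has $a$ real, with $a(1+\nu)=R$ and $a(1-\nu)=\sqrt{R^2+4\pi^2\lambda}$. The modular parameter of $\Gamma_\lambda$ is thus
\begin{align}
\tau_\lambda=\frac{a'}a=\operatorname{Re}\tau+\frac{iR\operatorname{Im}\tau}{\sqrt{R^2+4\pi^2\lambda}} .
\end{align}

By translation invariance, $J$ is a $4\times4$ matrix at each momentum. At zero momentum it is the differential of~\eqref{periods}. This is triangular, with diagonal blocks $\delta a\mapsto\delta a-\nu\,\delta\bar a$ and $\delta a'\mapsto\delta a'+\nu\,\delta\bar a'$. Its determinant is $(1-|\nu|^2)^2$.

At nonzero momentum we write $\zeta=\sigma+i\phi$. Equations~\eqref{df} and~\eqref{dE} become
\begin{align}
\delta f=\zeta\,dw+d\xi,\qquad\delta E=\zeta\,dw-\nu\bar\zeta\,d\bar w+d\big(\xi+\nu\bar\xi+\lambda\partial_{\bar w}\sigma\big).
\end{align}
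So $J$ preserves exact forms and acts on them by $\xi\mapsto\xi+\nu\bar\xi$. The quotient by exact forms is parametrized by the exterior derivative. With $y=\partial_{\bar w}\zeta$ we have $d\,\delta f=y\,d\bar w\wedge dw$ and $d\,\delta E=(y+\nu\bar y)\,d\bar w\wedge dw$. The determinant is again $(1-|\nu|^2)^2$.

All momenta, including zero, contribute the same factor. Thus $\Det J$ is the determinant of a constant pointwise map, and equals one. We conclude that
\begin{align}
\label{torus}
\Zl_\lambda=\prod_{n=2}^\infty\frac1{|1-e^{2\pi in\tau_\lambda}|^2}
\end{align}
for any angular potential and any choice of contractible cycle. The non-rotating black hole has $R=\beta$ and $\tau=2\pi i/\beta$, and we recover the result~\eqref{he} of~\cite{DJ,He}.

For later use we record the classical energy on a contractible circle of length $R$. Varying $\operatorname{Im}A'$ in $\delta I_\lambda=\kappa\,\Omega(\delta e,p)$ gives
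\begin{align}
\mathcal E=-\frac{\kappa\pi^2}a=-\frac\kappa{2\lambda}\Big(\sqrt{R^2+4\pi^2\lambda}-R\Big).
\end{align}
This is the subtracted ground state energy $\mathcal T\big(\sqrt{R^2-\pi c/(3\mathcal T)}-R\big)$ of a wound Nambu--Goto string of tension $\mathcal T=-\kappa/2\lambda$. The corresponding Regge slope is
\begin{align}
\label{alpha}
\alpha'=\frac1{2\pi\mathcal T}=-\frac{6\lambda}c .
\end{align}

\subsection{Maldacena--Maoz wormhole}
\label{sec:4.2}
Let $g_H$ be a hyperbolic metric on a closed surface of genus $\mathsf g\geq2$, and consider the wormhole $ds^2=dx^2+\cosh^2\!x\;g_H$ of~\cite{MM}. We prescribe the metrics $\gamma_\pm=R_\pm^2g_H$ on the two boundaries, with $R_\pm^2>\lambda$. Setting $r=e^{\pm x}/2s_\pm$ brings the two ends to the form~\eqref{FG}, with $g_\pm=s_\pm^2g_H$ and $P_\pm=1/4s_\pm^2$. The boundary condition is $R_\pm=s_\pm+\lambda/4s_\pm$. Its larger root gives a convex saddle with
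\begin{align}
B_\pm=\sqrt{1-\lambda/R_\pm^2},\qquad L_\pm=\frac{-\nabla_H^2+2}{B_\pm R_\pm^2}.
\end{align}
The group $\Gamma$ is the Fuchsian group of $g_H$ and does not depend on $\lambda$ or $R_\pm$. The factor $e^{-13S_L}$ and the ratio of scalar determinants in~\eqref{scalar} are both local, so only $\cJ$ remains to be computed.

Let $\theta$ be a transverse traceless tensor for $g_H$. On the surface $x=0$, the induced metric $g_H+\epsilon_0\theta$ and the second fundamental form $\frac12\epsilon_1\theta$ solve the Gauss and Codazzi equations to first order. They generate the solution
\begin{align}
ds^2=dx^2+\cosh^2\!x\,\big[g_H+(\epsilon_0+\epsilon_1\tanh x)\,\theta\big],
\end{align}
which is still in Fefferman--Graham gauge. The metrics $g_\pm$ are read off at $r^{-2}=0$, where $\tanh x=\pm1$. The metrics $\gamma_\pm$ are obtained, for either sign of $\lambda$, by the substitution $r^{-2}\to\lambda$, which sends $\tanh x$ to $\pm B_\pm$. Their curvatures are unchanged at first order. Along $\theta$ we therefore have
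\begin{align}
\delta m_\pm=\epsilon_0\pm\epsilon_1,\qquad\delta m'_\pm=\epsilon_0\pm B_\pm\epsilon_1 .
\end{align}
The Jacobian is $(B_++B_-)/2$ for each of the $6\mathsf g-6$ independent tensors $\theta$. This gives
\begin{align}
\label{wormhole}
\Zl_\lambda\simeq\Zl_0(\Gamma)\left(\frac2{\sqrt{1-\lambda/R_+^2}+\sqrt{1-\lambda/R_-^2}}\right)^{3\mathsf g-3}.
\end{align}

Local counterterms add to $\log Z$ a function of $R_+$ plus a function of $R_-$. Hence, at fixed $\lambda\neq0$, the quantity
\begin{align}
\frac{\partial^2\log\Zl_\lambda}{\partial B_+\,\partial B_-}=\frac{3\mathsf g-3}{(B_++B_-)^2}
\end{align}
is independent of the scheme. The undeformed determinant evaluated on the deformed saddle would give zero. So the replacement rule fails at every genus $\mathsf g\ge2$, for any choice of counterterms.

\section{One-loop running of the boundary metric}
\label{sec:5}
We return to a general metric $\gamma$ and restore a cutoff $\Lambda^{-2}$ on the proper time $s$. Power divergences are discarded. Then $\log\det\mathcal O$ contains the term $-2\,\mathsf a(\mathcal O)\log\Lambda$, where $\mathsf a(\mathcal O)$ is the constant term of $\Tr e^{-s\mathcal O}$ at small $s$. In appendix~\ref{app:A} we find
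\begin{align}
\label{aDelta}
\mathsf a(\Delta_\lambda)=\frac43\chi-\frac{\cA}{2\pi},\qquad\cA=\int_\Sigma\vol_h\,|C|^2\geq0 .
\end{align}
The Euler number cancels in the ratio~\eqref{main}, and we are left with
\begin{align}
\label{div}
\log\Zl_\lambda=-\frac{\cA}{4\pi}\log\Lambda+\text{finite}.
\end{align}

The integrand of $\cA$ is a nonlinear function of the stress tensor and its first derivatives, so a new coupling seems to be needed. However, \eqref{GC} implies the identity
\begin{align}
\label{egregium}
|C|^2=2K_h-K\tr B^{-1}+\frac1{16}h^{ab}\,\partial_a\log b\;\partial_b\log b ,
\end{align}
which is also derived in appendix~\ref{app:A}. We integrate it using $\vol_h=b^{1/2}\vol_\gamma$, $h^{ab}=\tilde B^{ab}/b$ and the Gauss--Bonnet theorem. The result is
\begin{align}
\label{Alinear}
\cA=4\pi\chi-\int_\Sigma\vol_\gamma\,\tilde B^{ab}\cR_{ab},\qquad\cR_{ab}=\frac{K\gamma_{ab}}{\sqrt{1+\lambda K}}-\frac{\lambda^2\,\partial_aK\,\partial_bK}{16(1+\lambda K)^{5/2}} .
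\end{align}
The tensor $\cR_{ab}$ is built from $\gamma$ alone, so $\cA$ is in fact linear in the stress tensor. By~\eqref{dIl},
\begin{align}
\cA=\Big(4\pi\chi-\int_\Sigma\vol_\gamma\,\gamma^{ab}\cR_{ab}\Big)+\frac{4\lambda}\kappa\,\delta I_\lambda\Big|_{\delta\gamma=\cR}.
\end{align}

The bracket is a local functional of $\gamma$, the same for every saddle, and is removed by an ordinary counterterm. The remaining divergence in $-\log Z_\lambda=I_\lambda+\frac{\cA}{4\pi}\log\Lambda+\cdots$ cancels if the bare metric obeys
\begin{align}
\label{flow}
\boxed{\;\Lambda\frac{d\gamma_{ab}}{d\Lambda}=-\frac\lambda{\pi\kappa}\,\cR_{ab}=-\frac{6\lambda}c\,\cR_{ab}.\;}
\end{align}
This is~\eqref{intro-flow}. The same renormalization works for all bulk topologies.

There are two checks. First, at constant curvature the scalar formula~\eqref{scalar} gives the coefficient of $\log\Lambda$ from a different pair of operators:
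\begin{align}
\mathsf a(L)-\mathsf a(-\nabla_H^2+2)=\frac1{4\pi}\int_\Sigma\vol_h\,K\tr B^{-1}-\chi=-\frac{\cA}{4\pi}.
\end{align}
We used~\eqref{heat} and~\eqref{egregium}. This agrees with~\eqref{div}.

Second, a deformed CFT on a curved surface is classically a non-critical string with target metric $\gamma$~\cite{Tolley}. At small curvature one therefore expects the sigma model flow $\Lambda\,d\gamma_{ab}/d\Lambda=\alpha'R_{ab}$~\cite{Friedan}. In this limit $\cR_{ab}$ reduces to $K\gamma_{ab}=R_{ab}$. The coefficient in~\eqref{flow} is exactly the slope~\eqref{alpha}, which we obtained independently from the classical energy on a flat torus.

Finally, we determine when the divergence vanishes. At constant curvature, \eqref{Alinear} reads
\begin{align}
\cA=\int_\Sigma\vol_\gamma\,|K|\Big(\frac{\tr B}{\sqrt{\det B}}-2\Big).
\end{align}
This is zero if and only if $B$ equals $\sqrt b$ times the identity. For $\lambda\ne0$ this means that $P$ is a constant multiple of the identity. By~\eqref{FG} and~\eqref{constraints}, each end then has the Fuchsian form $dx^2+\cosh^2\!x\,g_H$, and its surface group embeds in $\Gamma_\lambda$. A Schottky group is free and contains no such subgroup. Hence the divergence is nonzero for every handlebody of genus at least two with a boundary of constant curvature.

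\section{Conclusion and discussion}
\label{sec:6}
We have computed the one-loop partition function of AdS$_3$ gravity with the mixed boundary condition at finite $\lambda$ and arbitrary genus. The general result is~\eqref{main}. It reduces to~\eqref{scalar} at constant curvature, and further to~\eqref{handle} for handlebodies. The replacement of the modular parameter found in~\cite{DJ,He} holds on the flat torus because the fluctuation Jacobian has the same determinant at every momentum. The wormhole~\eqref{wormhole} shows that the rule does not extend to higher genus. On curved boundaries the logarithmic divergence is absorbed by the flow~\eqref{flow} and a counterterm built from $\gamma$.

The derivation is perturbative in $G$ around a single saddle. It starts from the definition~\eqref{kernel} and uses the standard rules for one-loop functional integrals. It fixes the modulus of the partition function up to finite local terms. For $\lambda<0$ we have established the existence of a nondegenerate convex saddle only for constant curvature and small $|\lambda|$, and in the examples of section~\ref{sec:4}. Spheres and non-flat tori have zero modes which we have not treated.

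It would be interesting to know whether a renormalization of $\gamma$ is still sufficient at two loops. At one loop this follows from~\eqref{egregium}, and we do not know an analogue of that identity at higher order. Another question is the behaviour near $1+\lambda K=0$, where the cutoff surface ceases to be strictly convex and the beta function becomes singular.

\appendix
\section{Heat kernel coefficients}
\label{app:A}
In this appendix indices are raised with $h$. For an operator $\mathcal O=-\hn^2-V$ on a vector bundle over a closed surface, the constant term of the heat trace is~\cite{Vassilevich}
\begin{align}
\label{heat}
\mathsf a(\mathcal O)=\frac1{4\pi}\int_\Sigma\vol_h\,\tr\Big(V+\frac{K_h}3\Big).
\end{align}

\paragraph{The operator $\Delta_\lambda$.}
On a symmetric traceless tensor $\psi$, the adjoint of~\eqref{D} is
\begin{align}
(\cD_\lambda^\dagger\psi)_a=-\hn^b\psi_{ab}+C_{abc}\psi^{bc}.
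\end{align}
The terms of $2\cD_\lambda^\dagger\cD_\lambda u$ of order zero, one and two in $C$ are
\begin{align}
-2\hn^b\hn_{\langle a}u_{b\rangle}&=-\hn^2u_a-K_hu_a,\\
-2\hn^b(C_{abc}u^c)+2C_{abc}\hn^bu^c&=-2(\hn^bC_{abc})u^c,\\
2C_{abc}C^{bcd}u_d&=|C|^2u_a .
\end{align}
The last line follows from $C_{122}=-C_{111}$ and $C_{222}=-C_{112}$ in an orthonormal frame. Their sum is~\eqref{Delta}. The matrix $\hn^bC_{abc}$ is traceless, so $\tr V=2K_h-2|C|^2$. Inserting this in~\eqref{heat} and using $\int\vol_hK_h=2\pi\chi$ gives~\eqref{aDelta}.

\paragraph{The curvature identity.}
Equation~\eqref{egregium} is a form of the theorema egregium of affine surface theory~\cite{NS}. To derive it, let $X_a$ be the $h$-symmetric matrix $(X_a)^c{}_b=X_{ab}{}^c$. On vectors $\nabla_a=\hn_a-X_a$. In an $h$-orthonormal frame the curvature matrices are therefore related by
\begin{align}
R^\gamma_{12}=R^h_{12}-(\hn_1X_2-\hn_2X_1)+[X_1,X_2].
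\end{align}
The term in parentheses is $h$-symmetric. The curvature of $\gamma$ is $(R^\gamma_{12})^c{}_d=K(\delta^c_1\gamma_{2d}-\delta^c_2\gamma_{1d})$. The $12$ entry of the antisymmetric part of the equation is thus
\begin{align}
\frac K2(\gamma_{11}+\gamma_{22})=K_h+\sum_c\big(X_{11c}X_{22c}-X_{12c}^2\big)=K_h+\frac12\big(|t|^2-|X|^2\big).
\end{align}
Now $\gamma_{11}+\gamma_{22}=\tr B^{-1}$, and~\eqref{cubic} gives $|X|^2=|C|^2+\frac34|t|^2$. Hence $|C|^2=2K_h-K\tr B^{-1}+\frac14|t|^2$, which is~\eqref{egregium}.

\paragraph{Dependence on the inner products.}
Change the inner products on one-forms and on traceless tensors by inserting $1+\alpha_1$ and $1+\alpha_2$. Here $\alpha_1$ and $\alpha_2$ are infinitesimal symmetric matrices built locally from the saddle. The operator $\cD=\cD_\lambda$ is unchanged, while $\delta\cD^\dagger=-\alpha_1\cD^\dagger+\cD^\dagger\alpha_2$. With a proper time cutoff $\epsilon$,
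\begin{align}
\delta\log\det\cD^\dagger\cD&=\int_\epsilon^\infty ds\,\Big[\Tr\big(\alpha_2\cD\cD^\dagger e^{-s\cD\cD^\dagger}\big)-\Tr\big(\alpha_1\cD^\dagger\cD e^{-s\cD^\dagger\cD}\big)\Big]\nonumber\\
&=\Tr\big(\alpha_2e^{-\epsilon\cD\cD^\dagger}\big)-\Tr\big(\alpha_1e^{-\epsilon\cD^\dagger\cD}\big)-\Tr(\alpha_2\Pi),
\end{align}
where $\Pi$ projects onto $\ker\cD^\dagger$. The square of the finite determinant in~\eqref{W} is the Gram determinant of the $\mu_i^\lambda$ in the quotient by $\operatorname{im}\cD$. Its logarithm changes by $\Tr(\alpha_2\Pi)$, which cancels the last term.

The two remaining traces have expansions in powers of $\epsilon$ with local coefficients and no logarithms. A change of inner products therefore changes $\log\cW_\lambda$ only by local terms, and leaves the coefficient in~\eqref{div} unchanged.

\end{document}
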